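\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf Sato's Grassmannian realized in two-dimensional Wiener space}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tau functions of KP solitons are represented by stochastic areas at all
real times, with no smallness assumption. We then prove that every formal tau
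function is the Taylor series of an infinite soliton, and that every
Segal--Wilson tau function is equal to one. In this sense all of Sato's
Grassmannian is realized by a single planar Brownian motion, as Aihara,
Akahori, Fujii and Nitta anticipated. Two stronger forms of such a realization
are shown to be impossible.
\end{abstract}

\section{Introduction}
We begin with the classes of tau functions to be considered. We then review
the known probabilistic representations and describe our results.

\subsection{Tau functions, Grassmannians, and infinite solitons}\label{intro}
A {\em tau function} of the KP (Kadomtsev--Petviashvili) hierarchy is a
non-zero solution $\tau(x)$, $x=(x_1,x_2,\cdots)$, of the Hirota equations
\cite{MJD}. It gives the solution $u=2\partial_{x_1}^2\log\tau$ of the KP
equation. The solutions in formal power series will be called {\em formal tau
functions}. Up to constant factors they are the points of Sato's Grassmannian
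\cite{Sato}, and in general they diverge. Those which come from the
Grassmannian of Segal and Wilson \cite{SW}, over a circle of any radius, are
entire in each variable. They include the soliton, rational and finite-gap
solutions.

Whenever $\tau$ is regarded as a function, $x$ is real and has finitely many
non-zero entries, unless stated otherwise. Put $\xi(x,z)=\sum_k x_kz^k$. Let
$(a_l,b_l,p_l,q_l)\in\C^4$ be a finite or countable family with $p_i\neq q_j$
for all $i,j$, and set
\begin{gather*}
G=\Big(\frac{a_ib_j}{p_i-q_j}\Big)_{i,j},\qquad
B_k=\diag\{p_l^k-q_l^k\},\qquad \rho=\diag\{1+|p_l|+|q_l|\},\\
\Xi(x)=\sum_k x_kB_k=\diag\{\xi_l\},\qquad \xi_l=\xi(x,p_l)-\xi(x,q_l).
\end{gather*}
For a finite family and a constant $C\ne0$,
\begin{equation}\label{sol}
\tau(x)=C\det\big(I+e^{\Xi(x)}G\big)
\end{equation}
is the usual soliton tau function. By Cauchy's determinant formula,
\begin{equation}\label{expand}
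\tau(x)=C\sum_J\ \prod_{j\in J}c_je^{\xi_j}\prod_{i,j\in J,\ i<j}\alpha_{ij},
\end{equation}
where $J$ runs over all sets of indices and
\[
c_j=\frac{a_jb_j}{p_j-q_j},\qquad
\alpha_{ij}=\frac{(p_i-p_j)(q_i-q_j)}{(p_i-q_j)(q_i-p_j)}.
\]
For a countable family we call (\ref{sol}) an {\em infinite soliton} if
\begin{equation}\label{adm}
\|\rho^kG\|_1<\infty,\qquad \sup_l|\re(p_l^k-q_l^k)|<\infty
\qquad(k=0,1,2,\cdots),
\end{equation}
where $\|\cdot\|_1$ is the trace norm on $\ell^2$. Finite families are
included. Under (\ref{adm}) the map $x\mapsto e^{\Xi(x)}G$ is smooth in trace
norm on each $\R^d$, and its finite truncations converge to it locally
uniformly with all derivatives. An infinite soliton is therefore a smooth
solution of all the Hirota equations. It need not be analytic.

A soliton is called {\em real} if $C\in\R$ and there is an involution
$l\mapsto l'$ of the indices which sends $(a_l,b_l,p_l,q_l)$ to its complex
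conjugate. The involution may be the identity. A real soliton is real-valued.

\subsection{Probabilistic representations}
Ikeda and Taniguchi \cite{IT}, following work of Kotani, expressed KdV solitons
through quadratic functionals of Ornstein--Uhlenbeck processes; see also the
monograph \cite{Ta}. Aihara, Akahori, Fujii and Nitta \cite{AAFN} passed from
KdV to KP. They wrote $\det(\cosh\Lambda+A\sinh\Lambda)^{-1}$ as the expected
exponential of a generalized stochastic area. In their formula $\Lambda$ is
diagonal and positive, and $\Lambda$ or the symmetric part of $A$ is small.
Since $\Lambda$ consists of the phases of the solitons, these hypotheses
restrict the times. In \cite[Section 5]{AAFN} they suggested that all of Sato's
Grassmannian should have a realization in two-dimensional Wiener space.

Aihara \cite{Ai} used stochastic areas to construct a boson--fermion
correspondence on Wiener space, with a view to representing tau functions.
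Thieullen and Vigot \cite{TV} represented the Fredholm determinant solutions of
P\"oppe and Sattinger \cite{PS} by iterated Skorohod integrals. This goes beyond
finite solitons, for decaying kernels and at those times where a norm or
spectral condition holds. A representation of another kind, over the Airy line
ensemble, was recently found by Quastel and Rodriguez \cite{QR}. It solves the
KP-II equation at positive times for large classes of initial data, including
regular line solitons.

The present paper contains the following results.
\begin{enumerate}
\item After a change in the end-point terms of the functional of \cite{AAFN},
the area formula holds for {\em all} real matrices $\Lambda$ and $A$, provided
the two coordinates of the Brownian motion are integrated out in turn
(Theorem \ref{area}). Denote this iterated expectation by $\Ex^*$. Every real
finite soliton with $\tau(0)\neq0$ then satisfies
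\[
|\tau(0)/\tau(x)|=\Ex^*\big[e^{x_1S_1+x_2S_2+\cdots}\big]
\quad\text{for all }x,
\]
with generalized areas $S_k$ independent of $x$ (Theorem \ref{finite}).
\item Every formal tau function, in every stratum of Sato's Grassmannian, is
the Taylor series of an infinite soliton. Every Segal--Wilson tau function is
itself an infinite soliton (Theorem \ref{borel}). This is the main step.
\item Every point of Sato's Grassmannian is thereby realized by one planar
Brownian motion (Theorem \ref{main}). In particular, every formal tau function
with $\tau(0)\neq0$ is the Taylor series of a smooth tau function
\[
C\,\Big(\Ex\Big[\exp\Big(\sum_l e^{\xi_l}\,\Sigma_l\Big)\Big]\Big)^{-1},
\]
where the $\Sigma_l$ are quadratic Wiener functionals independent of $x$ and
the expectation converges absolutely for every $x$.
\item For interacting solitons, no quadratic functional linear in $x$ works at
all times with the ordinary expectation. For the cnoidal wave, none works even
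locally (Propositions \ref{no1} and \ref{no2}).
\end{enumerate}
Outside the Segal--Wilson class, a point of the Grassmannian is thus recovered
as a Taylor series, as it must be when the series diverges. The smooth
representative is not canonical, and we do not claim that it equals the sum of
the series if the latter happens to converge.

\subsection{Plan of the paper}
Section \ref{S2} proves the area formula, and Section \ref{S3} applies it to
finite solitons. Section \ref{S4}, which uses no probability, reduces the
Grassmannian to infinite solitons. These are realized in Wiener space in
Section \ref{S5}. Section \ref{S6} contains the two impossibility results.

\section{A stochastic area formula for arbitrary matrices}\label{S2}
Let $W^l=(W^{l,1},W^{l,2})$, $l=1,\cdots,n$, be independent planar Brownian
motions issued from the origin. We write
\[
\W^a=(W^{1,a},\cdots,W^{n,a})\quad(a=1,2),\qquad \Z=\W^1-\ii\,\W^2,
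\]
and extend the Euclidean product $\langle\cdot,\cdot\rangle$ bilinearly to
$\C^n$. For real $n\times n$ matrices $A$ and $\Lambda$, define
\begin{equation}\label{Shat}
\hat S_{A,\Lambda}=\tr\Lambda+2\int_0^1\langle\Lambda\W^1_s,d\Z_s\rangle
-\langle\Lambda(I+A)\W^1_1,\Z_1\rangle .
\end{equation}
If $\Lambda=\diag\{\lambda_l\}$, It\^o's formula turns this into
\[
\hat S_{A,\Lambda}=\ii\sum_l\lambda_lS^l-\langle\Lambda A\W^1_1,\Z_1\rangle,
\quad
S^l=\int_0^1\big(W^{l,2}_sdW^{l,1}_s-W^{l,1}_sdW^{l,2}_s\big).
\]
The area term is that of \cite{AAFN}; only the quadratic form in the end points
is different. For $A=0$ the theorem below then reduces to L\'evy's formula
$\Ex[e^{\ii\lambda S^l}]=1/\cosh\lambda$ \cite{Levy}.

We put
\[
\Ex^*[F]=\Ex\big[\Ex[F\,|\,\W^1]\big],
\]
where the inner expectation is the integral over $\W^2$ with $\W^1$ frozen. In
all our uses the inner integral converges absolutely and is positive, so
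$\Ex^*[F]\in(0,\infty]$ is well defined. If $F$ is integrable, then
$\Ex^*[F]=\Ex[F]$. We agree that $1/0=\infty$.

\begin{thm}\label{area}
For all real $n\times n$ matrices $A$ and $\Lambda$,
\[
\Ex^*\big[e^{\hat S_{A,\Lambda}}\big]
=\big|\det(\cosh\Lambda+A\sinh\Lambda)\big|^{-1}.
\]
\end{thm}

\begin{proof}
For $y\in\R^n$ let
\[
L(y)=\int_0^1\langle2\Lambda\W^1_s,d\W^1_s\rangle
+\langle2\Lambda y,\W^1_1\rangle
-\frac12\int_0^1|2\Lambda(y+\W^1_s)|^2ds,
\]
and put $Y=-\frac12(I+A)\W^1_1$. Given $\W^1$, the imaginary part of
(\ref{Shat}) is the Wiener integral of $-2\Lambda(Y+\W^1_s)$ with respect to
$\W^2$. Hence
\begin{equation}\label{cond}
\Ex\big[e^{\hat S_{A,\Lambda}}\,\big|\,\W^1\big]=e^{\tr\Lambda+L(Y)}.
\end{equation}

Write $\W^1_s=sw+\omega_s$, where $w=\W^1_1$ and $\omega$ is a Brownian bridge
independent of $w$. Then
$L(y)=L_0(\omega)+\langle(y,w),L_1(\omega)\rangle+L_2(y,w)$, with $L_2$ a
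polynomial. Let $h(y,w)$ be the integral of $e^{L(y)}$ over $\omega$.

Fix $y$. By Girsanov's theorem, under the density $e^{L(y)}$ the process
$y+\W^1$ is the Ornstein--Uhlenbeck process with drift matrix $2\Lambda$
started at $y$. Let $\phi_\Gamma$ be the centered Gaussian density with
covariance $\Gamma$, and take
$\Gamma=\int_0^1e^{2s\Lambda}e^{2s\Lambda^T}ds>0$. It follows that
\begin{equation}\label{dens}
h(y,w)\,\phi_I(w)=\phi_\Gamma\big(y+w-e^{2\Lambda}y\big)
\end{equation}
for almost every $w$. Now $e^{-L_2}h$ is the Laplace transform of a positive
measure on $\R^{2n}$. The set where it is finite is convex, and it is dense by
(\ref{dens}). So $h$ is finite and continuous everywhere, and (\ref{dens})
holds for every $(y,w)$.

We may therefore substitute $y=-\frac12(I+A)w$, which gives
\[
\Ex[e^{L(Y)}]=\int_{\R^n}\phi_\Gamma(Dw)\,dw=|\det D|^{-1},
\]
where
\begin{equation}\label{D}
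D=\tfrac12\big\{(I-A)+e^{2\Lambda}(I+A)\big\}
=e^{\Lambda}\big(\cosh\Lambda+(\sinh\Lambda)A\big).
\end{equation}
The factor $\det e^\Lambda$ cancels $e^{\tr\Lambda}$ in (\ref{cond}). Finally,
the order of $A$ and $\sinh\Lambda$ does not affect the determinant. If
$\cosh\Lambda$ is invertible, this follows from $\det(I+TA)=\det(I+AT)$ with
$T=\tanh\Lambda$. The general case follows by continuity.
\end{proof}

\begin{rem}
Up to a constant, (\ref{cond}) is the density attached to the anticipating shift
$\W^1\mapsto\W^1-\int_0^\cdot2\Lambda(Y+\W^1_s)\,ds$. One could thus also derive
the theorem from Ramer's change of variables formula \cite{Ra},
\cite[Chapter 2]{Ta}, by computing a Carleman--Fredholm determinant. The
underlying linear boundary value problems were studied in \cite{OP}.
\end{rem}

\section{Finite solitons at all times}\label{S3}
To a soliton, finite or infinite, we attach a real Hilbert space $\mathcal H$
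and an exponent $\beta$. For a real soliton,
\[
\mathcal H=\{v\in\ell^2: v_{l'}=\bar v_l\},\qquad\beta=1.
\]
Otherwise $\mathcal H$ is $\ell^2$ regarded as a real space, and $\beta=2$. In
both cases $G$ and $e^{\Xi(x)}$ act on $\mathcal H$, and
\begin{equation}\label{realdet}
\big|{\det}_{\mathcal H}(I+e^{\Xi(x)}G)\big|=|\tau(x)/C|^\beta .
\end{equation}
Choose $x^0$ with $\tau(x^0)\neq0$, and put
\begin{equation}\label{Pi}
G_0=e^{\Xi(x^0)}G,\qquad \Pi=G_0(I+G_0)^{-1}.
\end{equation}
For a finite soliton, an orthonormal basis of $\mathcal H$ makes $B_k$ and $\Pi$
into real matrices. We define the generalized stochastic areas
\begin{equation}\label{Sk}
S_k=\int_0^1\langle B_k\W^1_s,d\Z_s\rangle-\langle B_k\Pi\W^1_1,\Z_1\rangle,
\qquad k=1,2,\cdots.
\end{equation}

\begin{thm}\label{finite}
For every finite soliton and every $x$,
\[
\Ex^*\Big[\exp\sum_kx_kS_k\Big]
=\left|\frac{\tau(x^0)}{\tau(x^0+x)}\right|^\beta .
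\]
\end{thm}

\begin{proof}
With $\Lambda=\Xi(x)/2$ and $A=2\Pi-I$ we have
$\sum x_kS_k=\hat S_{A,\Lambda}-\tr\Lambda$. By Theorem \ref{area} and
(\ref{D}), for arbitrary real matrices $B_k$ and $\Pi$,
\begin{equation}\label{general}
\Ex^*\Big[\exp\sum_kx_kS_k\Big]
=\big|\det\big(I+(e^{\Xi(x)}-I)\Pi\big)\big|^{-1}.
\end{equation}
For the choice (\ref{Pi}), the matrix on the right is
$(I+e^{\Xi(x)}G_0)(I+G_0)^{-1}$. Now use (\ref{realdet}).
\end{proof}

\begin{rem}
Resonant line solitons are covered as well. They have the form
$\tau=\det(Ue^{\Xi(x)}V)$, where $B_k=\diag\{\kappa_l^k\}$ with real $\kappa_l$,
$V$ is a rectangular Vandermonde matrix and $U$ is real. Apply (\ref{general})
with $\Pi=V_0(UV_0)^{-1}U$ and $V_0=e^{\Xi(x^0)}V$. This gives the same formula
with $\beta=1$. For the totally non-negative solitons of \cite{KW}, both sides
are finite at all times.
\end{rem}

\begin{rem}\label{deg2}
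By (\ref{cond}), $|\tau|^{-\beta}$ is also, at all times, the {\em ordinary}
expectation of the exponential of a real quadratic Wiener functional. That
functional is a polynomial of degree two in $x$.
\end{rem}

\section{Reduction of Sato's Grassmannian to infinite solitons}\label{S4}
Throughout this section $\K$ is $\R$ or $\C$.

\begin{thm}\label{borel}
Let $\tau$ be a formal tau function with coefficients in $\K$.
\begin{enumerate}
\item[\rm(i)] There is an infinite soliton, real if $\K=\R$, whose Taylor
series at $0$ is $\tau$.
\item[\rm(ii)] If $\tau(0)\ne0$ and $\varepsilon>0$, there is a complex
infinite soliton with Taylor series $\tau$ such that $q_l=\bar p_l$ for all $l$
and $\|G\|_1\le\varepsilon$.
\item[\rm(iii)] If $\tau$ is a Segal--Wilson tau function, then it coincides
for all $x$ with an infinite soliton, real if $\K=\R$, whose $p_l$ and $q_l$
are bounded.
\end{enumerate}
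\end{thm}

Infinite solitons and continuous superpositions of solitons are classical
\cite{GKZ,PS}; the assertion is that they exhaust the Grassmannian. The proof
of (iii) rests on an idea of Wolff \cite{Wo}, in the dual form of \cite{BSZ}.
For (i) and (ii) we add waves of small amplitude and high frequency, as in
Borel's lemma on Taylor series. The choice $q=\bar p$, which keeps these waves
bounded, comes from the $\bar\partial$-method \cite{ABF}. The difficulty is that
the superposition is nonlinear, so each new wave disturbs the coefficients
already adjusted.

\subsection{The Segal--Wilson case}
\begin{lem}\label{wolff}
Let $\sigma$ be a complex measure with compact support in an open set
$O\subset\C^2$. There are points $\zeta_l\in O$ and a sequence $(m_l)\in\ell^1$
such that $\int f\,d\sigma=\sum_l m_lf(\zeta_l)$ for every bounded holomorphic
function $f$ on $O$ with values in a Banach space.
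\end{lem}

\begin{proof}
It suffices to treat scalar $f$. By the mean value property, convolution with a
small radial mollifier does not change $\int f\,d\sigma$. So we may assume
$\sigma\in L^1(O)$. Enumerate the balls $D_l\subset O$ with rational centers
$\zeta_l$ and rational radii, and consider
\[
\ell^1\to L^1(O),\qquad (m_l)\mapsto\sum_l m_l1_{D_l}/|D_l| .
\]
Its adjoint is an isometry by Lebesgue's differentiation theorem, so the map is
onto. Write $\sigma$ in this form and use the mean value property again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{borel} {\rm(iii)}]
The scaling $x_k\mapsto r^kx_k$ preserves infinite solitons, so we work on the
unit circle. Let $H_+\subset L^2(S^1)$ be the closed span of the $z^i$, $i\ge0$.
Let $P_+$ be the projection onto it, and $g=e^{\xi(x,z)}$. A Segal--Wilson point
is a closed subspace $\mathcal U$ on which $P_+$ is Fredholm of index zero and
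$I-P_+$ is compact. Its tau function is a constant multiple of
$\det(gP_+g^{-1}w)$, where $w:H_+\to\mathcal U$ is any isomorphism with
$P_+w-I$ of trace class \cite[Section 3]{SW}.

For large $n$ the projection $\mathcal U\to z^nH_+$ is onto, with kernel of
dimension $n$. Let $w$ be a right inverse of this projection on $z^nH_+$, and
let it send $1,\cdots,z^{n-1}$ to a basis of the kernel. Then $F=w-I$ satisfies
$Fz^i=\sum_{j<n}F_{ji}z^j$ with bounded $F_{ji}$, and
\[
\tau=C\det(I+T),\qquad T=gP_+g^{-1}F .
\]

By Cauchy's formula,
\[
Th(z)=\frac{g(z)}{2\pi\ii}\oint_{|q|=6}\frac{(Fh)(q)}{g(q)(q-z)}\,dq .
\]
So $T$ maps $H_+$ boundedly into the Hardy space $H'$ of the disc $|z|<4$. The
inclusion $H'\subset H_+$ is of trace class, and hence $\det(I+T)$ may be
computed on $H'$. There
\[
T=\int \mathcal L(p,q)\,d\sigma,\qquad
\mathcal L(p,q)h(z)=\frac{g(z)\,h(p)}{g(q)(z-q)},
\]
where $d\sigma=(2\pi)^{-2}\sum F_{ji}\,q^jp^{-i-1}dp\,dq$ on the torus $|p|=2$,
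$|q|=6$. This measure does not depend on $x$.

The rank one operator $\mathcal L(p,q)$ is bounded and holomorphic in trace norm
on $O=\{|p|<3,\ 5<|q|<7\}$. Lemma \ref{wolff} gives
\begin{equation}\label{Tsum}
T=\sum_lm_l\,\mathcal L(p_l,q_l),
\end{equation}
with $m_l,p_l,q_l$ independent of $x$. Discard the zero terms, and put
$b_l=|m_l|^{1/2}$ and $a_l=m_l/b_l$. The expansion
$1/(p-q)=-\sum_{k\ge0}p^kq^{-k-1}$ shows that
$\|G\|_1\le\frac12\|a\|_{\ell^2}\|b\|_{\ell^2}$, so (\ref{adm}) holds. For a
partial sum of (\ref{Tsum}), the Fredholm determinant is
\[
\det\Big(\delta_{ij}+\frac{m_i\,g(p_i)}{g(q_j)(p_i-q_j)}\Big)
=\det\Big(\delta_{ij}+\frac{e^{\xi_i}a_ib_j}{p_i-q_j}\Big).
\]
Passing to the limit, we get $\det(I+T)=\det(I+e^{\Xi(x)}G)$.

If $\K=\R$, then $\mathcal U$ has real Pl\"ucker coordinates, and the $F_{ji}$
and $C$ can be taken real. The moments of $\sigma$ are then real. Hence each
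$(m_l,p_l,q_l)$ in (\ref{Tsum}) may be replaced by $(m_l/2,p_l,q_l)$ together
with its conjugate, and the soliton becomes real.
\end{proof}

\subsection{Adding solitons of high frequency}
Give $x_k$ the weight $k$. For a formal series $f$, let $f^{[j]}$ be its part of
weight $j$, and let $f=\sum_\lambda\pi_\lambda(f)s_\lambda$ be its expansion in
Schur polynomials. For a smooth $f$ this notation refers to the Taylor series at
$0$. Put $\mathcal M_\lambda=\{\lambda_i-i+1:i\ge1\}$. We call $\lambda$ a
{\em neighbor} of $\nu$ if $\mathcal M_\lambda$ arises from $\mathcal M_\nu$ by
replacing at most one element. The vertex operator is
\[
X(p,q)f(x)=e^{\xi(x,p)-\xi(x,q)}f\big(x-[p^{-1}]+[q^{-1}]\big),\qquad
[z]=(z^k/k)_{k\ge1},
\]
and $X_d(p,q)$ is its component which raises the weight by $d$. This component
is homogeneous of degree $d$ in $(p,q)$.

By Sato's theorem, $f\neq0$ is a formal tau function if and only if the
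$\pi_\lambda(f)$ satisfy the Pl\"ucker relations. We also use three standard
facts; see \cite{Sato,NOS} for the first two and \cite[Lecture 5]{KR} for the
third.
\begin{enumerate}
\item[(F1)] The lowest non-zero homogeneous part of a formal tau function is a
multiple of a single $s_\nu$.
\item[(F2)] On the set of formal tau functions with $\pi_\nu\ne0$, each
$\pi_\lambda$ is a fixed polynomial in $1/\pi_\nu$ and the coefficients indexed
by finitely many neighbors of $\nu$.
\item[(F3)] For $N\ge1$,
\[
X_N(p,q)s_\nu=(p-q)\sum_j\pm\,p^{j+N-1}q^{-j}s_{\nu(j)} .
\]
The sum is over the $j\in\mathcal M_\nu$ with $j+N\notin\mathcal M_\nu$, and
$\nu(j)$ is obtained by replacing $j$ with $j+N$. The $\nu(j)$ are exactly the
neighbors of weight $|\nu|+N$.
\end{enumerate}

Fix the formal tau function $\tau$. Let $\nu$ be as in (F1), and put $v=|\nu|$.
Let $\Phi_M(f)$ be the vector of the $\pi_\lambda(f)$, where $\lambda$ runs over
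the neighbors of $\nu$ with $|\lambda|\le M$. Fix $N_0\ge2v$ so large that the
polynomials of (F2) for $|\lambda|\le v$ involve only the entries of
$\Phi_{N_0}$. If $v=0$, we take $N_0=0$.

By a {\em family} we mean functions
\[
f_t=C(t)\det\big(I+e^{\Xi}G(t)\big),\qquad t\in\R^{D},
\]
with the following properties. The $p_l,q_l$ are fixed and bounded, and
$b\in\ell^2$ is fixed with all $b_l>0$. The constant $C(t)$ and the sequence
$a(t)\in\ell^2$ are real-linear in $t$, and $G(t)$ is of trace class. If
$\K=\R$, the data are real with respect to a fixed involution. The family
{\em fits $\tau$ to order $M$ at $t^*$} if $\Phi_M(f_{t^*})=\Phi_M(\tau)$ and
the map $t\mapsto\Phi_M(f_t)$, into the space of vectors with entries in $\K$,
has surjective differential at $t^*$.

\begin{lem}\label{step}
Let $N>N_0$, $M=N+v$ and $\delta>0$. Suppose that a family fits $\tau$ to order
$M-1$ at $t^*$. By adding finitely many indices, one can enlarge it to a family
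which fits $\tau$ to order $M$ at a point whose data $C',G'$ satisfy
\[
|C'-C(t^*)|+\|\rho^k(G'-G(t^*))\|_1<\delta,\qquad
|\re(p_j^k-q_j^k)|\le1
\]
for all $0\le k\le N/5$ and all new indices $j$. Here $G(t^*)$ is extended by
zeros. If $\K=\C$, then $q_j=\bar p_j$ for the new indices.
\end{lem}

\begin{proof}
{\em Step 1: the new solitons.}
On the unit circle $z^{j+N-1}\bar z^{-j}=z^{2j+N-1}$, and these functions are
linearly independent on any arc. By (F3) we can choose finitely many distinct
points $z_h$, with $|z_h|=1$ and $\im z_h>0$, such that the polynomials
$X_N(z_h,\bar z_h)s_\nu$ span the same complex space as the $s_{\nu(j)}$. By
Vandermonde's determinant there are real $\gamma_1,\cdots,\gamma_{v+1}$ with
\begin{equation}\label{gamma}
\sum_{r=1}^{v+1}\gamma_r\,r^d=\delta_{d,N}\qquad(N\le d\le M).
\end{equation}

Let $R$ be large. Put $\eta=0$ if $\K=\C$, and $\eta=R^{-N/4}$ if $\K=\R$.
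Introduce parameters $\mu_h\in\C$, and add the indices $j=(h,r)$ with
\begin{gather*}
p_j=Rrz_h,\qquad q_j=Rr(1+\eta)\bar z_h,\qquad c_j=R^{-N}\gamma_r\mu_h,\\
b_j=R^{(1-N)/2},\qquad a_j=c_j(p_j-q_j)/b_j .
\end{gather*}
If $\K=\R$, add also indices $j'$ carrying the conjugate data. For large $R$,
if at least one of $i,j$ is new, then
\begin{equation}\label{sep}
|p_i-q_j|\ge\mathrm{const}\cdot R,
\end{equation}
with a positive constant. The only exception is $\K=\R$ and $i=j'$, where
$|p_i-q_j|\ge\eta R$. We obtain a family $f^R_{t,\mu}$. Applying (\ref{expand})
to finite truncations and passing to the limit, we find
\begin{equation}\label{add}
f^R_{t,\mu}(x)=\sum_J\ \prod_{j\in J}c_je^{\xi_j}
\prod_{i,j\in J,\ i<j}\alpha_{ij}\cdot
f_t\Big(x-\sum_{j\in J}\big([p_j^{-1}]-[q_j^{-1}]\big)\Big),
\end{equation}
where $J$ runs over the sets of new indices. The shifts are meaningful because
$f_t(x)$ is entire on the complex Banach space $\sum_kr_0^k|x_k|<\infty$, where
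$r_0$ bounds the old $|p_l|+|q_l|$. In particular, the last factor in
(\ref{add}) is holomorphic in the $p_j^{-1},q_j^{-1}$ near $0$.

\smallskip
{\em Step 2: the limit $R\to\infty$.}
All terms of (\ref{add}) extend holomorphically to complex values of the
parameters $(t,\re\mu,\im\mu)$. The estimates below are locally uniform in these
values.

Let $|J|=s\ge2$. By (\ref{sep}) the $\alpha_{ij}$ are bounded, except for at most
$s/2$ of them, which are $O(R^{N/2})$. The Taylor coefficients of
$\prod_{j\in J}e^{\xi_j}$ of weight at most $M$ are $O(R^M)$. The contribution of
$J$ to $\Phi_M$ is therefore
\[
O(R^{-Ns+Ns/4+M})=O(R^{v-N/2}),
\]
which tends to zero because $N>2v$.

For $|J|=1$ we use the expansion in powers of $1/R$,
\[
\big(X(Rp,Rq)f_t\big)^{[m]}=\sum_{d\le m}R^dX_d(p,q)f_t^{[m-d]}\qquad(m\le M).
\]
The terms with $d<N$ add up to $O(R^{N-1})$, uniformly for $p,q$ in compact
subsets of $\C\setminus\{0\}$. The terms with $N<d\le M$ cancel exactly in the
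sum over $r$, by (\ref{gamma}). Hence
\[
\Phi_M(f^R_{t,\mu})\longrightarrow
\Psi(t,\mu):=\Phi_M(f_t+\mathcal X_\mu f_t),\qquad
\mathcal X_\mu=\sum_h\mu_hX_N(z_h,\bar z_h).
\]
If $\K=\R$, the conjugate operator $\sum_h\bar\mu_hX_N(\bar z_h,z_h)$ is to be
added to $\mathcal X_\mu$. By Cauchy's estimates the convergence is locally in
$C^1$.

\smallskip
{\em Step 3: solving the equations.}
Since $M-1\ge N_0$, we have $\Phi_{N_0}(f_{t^*})=\Phi_{N_0}(\tau)$. By the choice
of $N_0$, $f_{t^*}$ equals $\pi_\nu(\tau)s_\nu$ plus terms of weight greater than
$v$. So $\mathcal X_\mu f_{t^*}$ has no terms of weight less than $M$, and its
part of weight $M$ is $\pi_\nu(\tau)\mathcal X_\mu s_\nu$. By Step 1, this part
runs over all $\K$-linear combinations of the $s_{\nu(j)}$ as $\mu$ varies. Thus
$\Psi(t^*,\mu^*)=\Phi_M(\tau)$ for some $\mu^*$. Moreover, the range of
$\partial_\mu\Psi(t^*,\mu^*)$ is exactly the space of vectors supported in
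weight $M$.

Next consider the entries of $\Psi(t,\mu^*)$ of weight less than $M$. The
correction $\mathcal X_{\mu^*}f_t$ enters only those of weight at least $N$, and
$N>N_0$. There it depends only on the parts of $f_t$ of weight less than $v$.
Near $t^*$, these parts are smooth functions of $\Phi_{N_0}(f_t)$ by (F2). The
entries in question are thus obtained from $\Phi_{M-1}(f_t)$ by a map
\[
(y_1,y_2)\mapsto(y_1,\,y_2+\psi(y_1)),\qquad y_1=\Phi_{N_0}(f_t),
\]
which is a local diffeomorphism. By hypothesis, their differential in $t$ is then
onto. Together with the preceding paragraph, this shows that $\Psi$ is a
submersion at $(t^*,\mu^*)$.

By the $C^1$ convergence and the implicit function theorem, for all large $R$ the
family $f^R$ fits $\tau$ to order $M$ at a point $(t_R,\mu_R)$, and
$(t_R,\mu_R)\to(t^*,\mu^*)$.

\smallskip
{\em Step 4: the estimates.}
We have $C(t_R)\to C(t^*)$, and $G(t_R)\to G(t^*)$ in trace norm. On the old
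indices $\rho$ is bounded. The number of new indices does not depend on $R$, and
for them $a_j,b_j=O(R^{(1-N)/2})$. By (\ref{sep}), the part of a new row or column
which lies over the old indices has $\ell^2$-norm $O(R^{-(N+1)/2})$. An entry with
two new indices is $O(R^{-3N/4})$. So for $k\le N/5$, the new rows and columns
contribute $O(R^{N/5-N/2})$ to $\|\rho^k(G'-G(t^*))\|_1$. Finally,
\[
\re(p_j^k-q_j^k)=\big(1-(1+\eta)^k\big)\re p_j^k=O(R^{N/5-N/4}).
\]
It remains to take $R$ large.
\end{proof}

\subsection{The general case}
\begin{proof}[Proof of Theorem \ref{borel} {\rm(i)} and {\rm(ii)}]
We first find a family which fits $\tau$ to order $N_0+v$. If $v=0$, take the
constants $f_t=C\in\K$, with no indices.

If $v>0$, take $n\ge N_0+v$. Consider the operators $w=I+F$, where $F_{ji}\in\K$
is arbitrary for $0\le i<n$, $-n\le j<n$, and is zero otherwise. The Schur
coefficients of $\det(gP_+g^{-1}w)$ indexed by partitions in the $n\times n$
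square are, up to sign, the maximal minors of this $2n\times n$ block of $w$
\cite[Section 8]{SW}. The corresponding coefficients of $\tau$ satisfy the
Pl\"ucker relations of $\mathrm{Gr}(n,2n)$ and include $\pi_\nu(\tau)\ne0$. They
are therefore attained at some $F^*$.

Split the block into the $n$ rows $w'$ whose determinant is $\pm\pi_\nu$ and the
remaining rows $w''$. The ratios $\pi_\lambda/\pi_\nu$ for the other neighbors in
the square are, up to sign, the entries of $w''(w')^{-1}$. Hence $\Phi_{N_0+v}$ is
a submersion in $F$ at $F^*$.

Now apply (\ref{Tsum}), in its real form, to each matrix unit separately, and take
the disjoint union of the index sets. On the indices belonging to the unit $(j,i)$,
put $b_l=|m_l|^{1/2}$ and $a_l=F_{ji}m_l/b_l$. Since $T$ is linear in $F$, this
exhibits $C\det(gP_+g^{-1}w)$ as a family with parameter $t=(C,F)$. It fits $\tau$
to order $N_0+v$ at $(1,F^*)$.

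Apply Lemma \ref{step} successively for $N=N_0+1,N_0+2,\cdots$, with
$\delta=2^{-N}\varepsilon$. For (i), take $\varepsilon=1$. We obtain data
$C^{(N)},G^{(N)}$, which we regard as defined on the union of all the index sets.
The constants converge to some $C$. For each $k$, the matrices converge in the
norm $\|\rho^k\cdot\|_1$ to some $G$. The numbers $b_l,p_l,q_l$ never change once
introduced. Each $a_l$ converges, because the diagonal entry $a_lb_l/(p_l-q_l)$
does. So $G$ has the form required in Section \ref{intro}, and it is real if
$\K=\R$.

For fixed $k$, the indices introduced at the steps $N\ge5k$ satisfy
$|\re(p_l^k-q_l^k)|\le1$, and the other $p_l,q_l$ are bounded. Thus (\ref{adm})
holds, and
\[
C^{(N)}\det(I+e^{\Xi}G^{(N)})\longrightarrow
\tilde\tau:=C\det(I+e^{\Xi}G)
\]
locally uniformly with all derivatives on each $\R^d$. Consequently
$\pi_\lambda(\tilde\tau)=\pi_\lambda(\tau)$ for every neighbor $\lambda$ of $\nu$.
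In particular $C\neq0$. The Taylor series of $\tilde\tau$ is a formal tau function,
so by (F2) it is $\tau$. This proves (i).

For (ii), run the construction with $\K=\C$. As $v=0$, we start with no indices.
Hence $q_l=\bar p_l$ for all $l$, and
$\|G\|_1\le\sum_{N\ge1}2^{-N}\varepsilon=\varepsilon$.
\end{proof}

\section{The realization in two-dimensional Wiener space}\label{S5}
Let $W$ be one planar Brownian motion on $[0,1]$. From now on we take
\[
W^l_s=2^{l/2}\big(W_{2^{-l}(1+s)}-W_{2^{-l}}\big),\qquad
0\le s\le1,\quad l=1,2,\cdots.
\]
These are independent planar Brownian motions, and $\W^1,\W^2,\Z$ become infinite
sequences. In $\Ex^*$, the second coordinate of $W$ is integrated out first.

We attach two kinds of functionals to an infinite soliton. For the first, exhaust
the index set by finite sets, stable under the involution in the real case. Let
$\mathcal H_n\subset\mathcal H$ be the corresponding subspaces, and fix an
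orthonormal basis of $\mathcal H$ adapted to them. Let $S^{(n)}_k$ be the
generalized area (\ref{Sk}) formed with the compressions of $B_k$ and $\Pi$ to
$\mathcal H_n$. For each $k$, these are the square partial sums of one double
series, which does not depend on $x$.

For the second, let $K$ be a matrix of trace class and put
\[
Q(K)=\langle K\W^1_1,\Z_1\rangle .
\]
For finite matrices the singular value decomposition gives
$\|Q(K)\|_{L^2}\le\mathrm{const}\cdot\|K\|_1$, so $Q(K)$ is well defined by
continuity. For real $K$, its imaginary part is the area integral
$-\int_0^1V\,d\omega$, where $\omega$ is the second coordinate of $W$ and
$V=2^{l/2}(K\W^1_1)_l$ on $[2^{-l},2^{1-l})$. Note that
\[
-Q(e^{\Xi(x)}G)=\sum_le^{\xi_l}\,\Sigma_l,\qquad
\Sigma_l=-(G\W^1_1)_l\,(\Z_1)_l .
\]
This is a superposition of the plane waves of the linearized hierarchy, with
random amplitudes independent of $x$.

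\begin{prop}\label{infinite}
Let $\tau$ be an infinite soliton with $\tau(x^0)\ne0$, and let $K(x)$ be the real
matrix of $e^{\Xi(x)}G$ on $\mathcal H$. For every $x$,
\begin{align}
\lim_{n\to\infty}\Ex^*\Big[\exp\sum_kx_kS_k^{(n)}\Big]
&=\left|\frac{\tau(x^0)}{\tau(x^0+x)}\right|^\beta,\label{R1}\\
\Ex^*\big[e^{-Q(K(x))}\big]&=\left|\frac{C}{\tau(x)}\right|^\beta .\label{R2}
\end{align}
If $q_l=\bar p_l$ for all $l$ and $\|G\|_1\le1/36$, then for every $x$
\begin{equation}\label{R3}
\Ex\Big[\exp\sum_le^{\xi_l}\,\Sigma_l\Big]=\frac{C}{\tau(x)},
\end{equation}
and the integrand is bounded in $L^2$ uniformly in $x$.
\end{prop}

\begin{proof}
The operator $e^{\Xi(x)}$ is bounded and commutes with the projections onto the
$\mathcal H_n$. The compressions of $(e^{\Xi(x)}-I)\Pi$ converge in trace norm. So
(\ref{R1}) follows from (\ref{general}) and (\ref{realdet}).

The next computation is the classical one for linear transformations of Wiener
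measure (cf.\ \cite{Ra,Ta}). Let $K$ be real and of trace class. Let
$\theta_n\ge-1$ be the eigenvalues of $(I+K)^T(I+K)-I$; they are summable. Then
\[
\Ex[e^{-Q(K)}\,|\,\W^1]
=e^{-\langle K\W^1_1,\W^1_1\rangle-\frac12|K\W^1_1|^2}
=e^{-\frac12\sum_n\theta_n\zeta_n^2},
\]
with independent standard normal variables $\zeta_n$. Treating the positive and
the negative $\theta_n$ separately, by dominated and monotone convergence, we get
\begin{equation}\label{QK}
\Ex^*[e^{-Q(K)}]=\prod_n(1+\theta_n)^{-1/2}=|\det(I+K)|^{-1}.
\end{equation}
Together with (\ref{realdet}), this proves (\ref{R2}).

Now let $K$ be complex, with singular value decomposition $K=\sum s_nu_nv_n^T$.
Then
\[
2|Q(K)|\le\sum_ns_n\big(|\langle v_n,\W^1_1\rangle|^2
+|\langle u_n,\Z_1\rangle|^2\big).
\]
The right side has the form $\sum\theta'_n\zeta_n^2$ with $\theta'_n\ge0$ and
$\sum\theta'_n=3\|K\|_1$. If $\|K\|_1\le1/12$, it follows that
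\[
\Ex[e^{2|Q(K)|}]\le\prod_n(1-2\theta'_n)^{-1/2}\le\sqrt2 .
\]
Suppose $\|K\|_1\le1/36$, and put $K_z=\re K+z\im K$, with real and imaginary parts
taken entrywise. By the last bound, $\Ex[e^{-Q(K_z)}]$ is holomorphic in $|z|<2$.
For real $z$ it equals $\det(I+K_z)^{-1}$ by (\ref{QK}), the determinant being
positive. The equality therefore holds at $z=\ii$. If $q_l=\bar p_l$, then
$e^{\Xi(x)}$ is unitary, and we may take $K=e^{\Xi(x)}G$.
\end{proof}

\begin{thm}\label{main}
Let $\tau$ be the formal tau function of any point of Sato's Grassmannian. Put
$\beta=1$ if its coefficients are real, and $\beta=2$ otherwise.
\begin{enumerate}
\item[\rm(i)] $\tau$ is the Taylor series of a smooth tau function, real-valued if
$\beta=1$, which has the representations {\rm(\ref{R1})} and {\rm(\ref{R2})} in
two-dimensional Wiener space at all real times.
\item[\rm(ii)] If $\tau(0)\ne0$, it is also the Taylor series of a smooth, nowhere
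vanishing, complex-valued tau function which has the absolutely convergent
representation {\rm(\ref{R3})} at all real times.
\item[\rm(iii)] If the point lies in the Segal--Wilson Grassmannian, then
{\rm(\ref{R1})} and {\rm(\ref{R2})} hold for $\tau$ itself at all real times.
\end{enumerate}
\end{thm}

\begin{proof}
Combine Theorem \ref{borel}, taking $\varepsilon=1/36$, with
Proposition \ref{infinite}.
\end{proof}

\section{Two obstructions}\label{S6}
In L\'evy's formula the exponent is linear in the parameter and the expectation
always converges absolutely. We show that these two properties cannot be kept
together for interacting solitons, and that linearity alone cannot be kept on the
whole Grassmannian.

Here a {\em quadratic functional} is a complex-valued element $Q$ of the sum of the
Wiener chaoses of orders $0$ and $2$, in any dimension. The exponents used above
and in \cite{AAFN} are of this kind. Let $T$ be the Hessian of $Q$, a complex
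symmetric Hilbert--Schmidt operator on the Cameron--Martin space. Then $e^Q$ is
integrable if and only if $I-\re T\ge\delta I$ for some $\delta>0$, and in that
case
\begin{equation}\label{det2}
(\Ex[e^Q])^{-2}=e^{-2\Ex[Q]}\,{\det}_2(I-T).
\end{equation}
See \cite{Ta} for real $Q$; the complex case follows by analytic continuation. As
constants are allowed in $Q$, the next two statements are unaffected by trivial
factors $e^{\sum c_kx_k}$ in $\tau$.

\begin{prop}\label{no1}
Let $\tau$ be an $n$-soliton with $n\ge2$. Suppose that all its parameters are real,
that $a_lb_l\ne0$, and that the $2n$ numbers $p_l,q_l$ are distinct. Let $\gamma>0$.
There are no quadratic functionals $Q_0,\cdots,Q_{2n}$ such that, for every
$x\in\R^{2n}$, the variable $\exp(Q_0+\sum x_kQ_k)$ is integrable with expectation
$|\tau(x)|^{-\gamma}$.
\end{prop}

\begin{proof}
Suppose there are. Integrability for all $x$ forces the Hessians of
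$Q_1,\cdots,Q_{2n}$ to be purely imaginary. By Vandermonde's determinant the phases
$\xi_1,\cdots,\xi_n$ are linearly independent on $\R^{2n}$. We use them as
coordinates on a suitable subspace. There (\ref{det2}) gives
\begin{equation}\label{hess}
2\gamma\,\partial_{\xi_1}^2\log|\tau|=\tr\big((M^{-1}H_1)^2\big),\qquad
M=M_0+\ii\sum_l\xi_lH_l ,
\end{equation}
where the $H_l$ are self-adjoint Hilbert--Schmidt operators and the Hermitian part
of $M_0$ is at least $\delta I$. In particular $\|M^{-1}\|\le1/\delta$.

Fix all phases but $\xi_2$, and write $M=M'+\ii\,\xi_2H_2$. Then
\[
M^{-1}H_2f=\frac{f-M^{-1}M'f}{\ii\,\xi_2}\to0\quad(\xi_2\to\pm\infty)
\]
for all $f$, while $M^{-1}M'f=f$ for $f\in\ker H_2$. The compression of $M'$ to
$\ker H_2$ is invertible, so the range of $H_2$ and $M'\ker H_2$ span a dense
subspace. Hence $M^{-1}$ has one and the same strong limit as $\xi_2\to+\infty$ and
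as $\xi_2\to-\infty$. Then $M^{-1}H_1$ converges in Hilbert--Schmidt norm, and the
two limits of (\ref{hess}) are equal.

On the other hand, with $\xi_3,\cdots,\xi_n$ fixed, (\ref{expand}) reads
\[
\tau/C=d_0+d_1e^{\xi_1}+d_2e^{\xi_2}+d_3e^{\xi_1+\xi_2}.
\]
If the fixed phases are very negative, then $(d_0,d_1,d_2,d_3)$ is close to
$(1,c_1,c_2,c_1c_2\alpha_{12})$. Since
\[
\alpha_{12}-1=\frac{(p_1-q_1)(p_2-q_2)}{(p_1-q_2)(q_1-p_2)}\ne0,
\]
we may assume $d_1/d_0\ne d_3/d_2$. For very negative $\xi_1$, the two limits of
$\partial_{\xi_1}^2\log|\tau|$ are $\partial_{\xi_1}^2\log(1+e^{\xi_1}d_1/d_0)$ and
$\partial_{\xi_1}^2\log(1+e^{\xi_1}d_3/d_2)$. These differ, a contradiction.
\end{proof}

The obstruction is thus the phase shift of colliding solitons. It shows that
$\Ex^*$ cannot be replaced by $\Ex$ in Theorem \ref{finite}, and that the degree two
in Remark \ref{deg2} is the least possible.

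\begin{prop}\label{no2}
There is a real Segal--Wilson tau function with $\tau(0)=1$ for which the identity
\[
\Ex[e^{Q_0+x_1Q_1}]=\tau(x_1,0,0,\cdots)^{-\gamma}
\]
does not hold on any real neighborhood of $x_1=0$, whatever the quadratic
functionals $Q_0,Q_1$ and the exponent $\gamma>0$.
\end{prop}

\begin{proof}
Take a cnoidal wave. By \cite[Section 9]{SW}, $h(x_1)=\tau(x_1,0,\cdots)$ is a
Jacobi theta function times the exponential of a quadratic polynomial. Its zeros
$z_j$ form a translate of a lattice in $\C$, so $\sum|z_j|^{-2}=\infty$.

Suppose the identity holds, and let $T_0,T_1$ be the Hessians. By (\ref{det2}), the
logarithmic derivative of the entire function ${\det}_2(I-T_0-x_1T_1)$ differs from
$2\gamma h'/h$ by a constant. So each $1/z_j$ is an eigenvalue of the
Hilbert--Schmidt operator $(I-T_0)^{-1}T_1$. The eigenvalues of such an operator are
square summable, a contradiction.
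\end{proof}

For small $x_1$, the variable $e^{x_1Q_1}$ is integrable, so $\Ex^*$ and $\Ex$ agree
on it. Hence the limit in (\ref{R1}) cannot in general be replaced by a single
exponent linear in $x$. A realization of the whole Grassmannian by quadratic
functionals needs either a limit, as in (\ref{R1}), or a nonlinear dependence on the
times, as in (\ref{R2}) and (\ref{R3}).

\end{document}
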